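# Belief martingales and BSDEs for stochastic differential games with private information on both sides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grün represented the value of a Markovian stochastic differential game with one informed player as an infimum of BSDE solutions over belief martingales. She left open whether the infimum is attained. We prove that it is. We also extend the representation to private information on both sides, arbitrary type spaces, and bounded measurable path-dependent coefficients. The representation holds for the upper and lower values separately, without Isaacs' condition. Under that condition it gives the existence of the value.

## 1. Known results and what is new

Cardaliaguet and Rainer [7] proved that stochastic differential games with private information on both sides have a value. They assume finitely many types, Markovian Lipschitz coefficients and Isaacs' condition. Cardaliaguet [5] characterized this value by a double obstacle problem.

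Grün [12, Theorem 3.4] assumes in addition that only one player is informed and that the volatility is uncontrolled and nondegenerate. She proves
$$V(t,x,p)=\operatorname*{ess\,inf}_{\mathbb P\in\mathcal P(t,p)}Y^{t,x,\mathbb P}_{t-},\tag{1}$$
where $\mathbb P$ is the joint law of a Brownian motion and a belief martingale, and $Y$ solves a BSDE. Her construction of optimal play assumes that $V\in C^{1,2,2}$ and that a suitable optimal measure exists. The existence of an optimal measure is posed as an open problem in [12, Section 5].

More is known for games **without a state variable**, where the BSDE reduces to an expectation. With one informed player, an optimal martingale exists for finitely many types [8] and for a continuum of types [9]. With two informed players, Gensbittel and Rainer [11] represent the value by a game between two martingales.

Two other results concern related models. An optimal disclosure policy exists in a Stackelberg mean field game with smooth, uniformly convex Hamiltonians [2]. For deterministic dynamics without Isaacs' condition, values along a common time partition converge [4].

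This paper proves the following.

1. The BSDE representation holds with **two informed players**, arbitrary type spaces and measurable path-dependent data, and without Isaacs' condition (Theorem 1).
2. With one informed player, **the infimum is attained** in the same generality, and it yields an exactly optimal control (Theorem 2). This solves Grün's problem with no additional assumption (Corollary 3).

To my knowledge both results are new, as is the existence of the value for such data. As in [12], the volatility is uncontrolled and nondegenerate, and the types enter only the costs. Attainment is claimed only for one informed player.

The proof uses no viscosity solutions. It borrows the Girsanov formulation of [14], the splitting of beliefs from [1, 16], and vector-valued continuation costs from [3, 10]. It also uses convexification schemes as in [6, 13, 20], and a quadratic perturbation in the spirit of [18]. The new ingredient is a pointwise one-step inequality (Lemma 7). It gives near-optimal strategies and also forces compactness of the $Z$-components of near-optimal BSDEs.

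## 2. Setting and results

### The differential game

Let $\Omega=C_0([0,T];\mathbb R^d)$. The action sets $U_1,U_2$ are compact metric spaces. The type spaces $\Theta_1,\Theta_2$ are standard Borel spaces with priors $\mu,\nu$. By the Borel isomorphism theorem we identify them with closed subsets of the Cantor set. The spaces $\Delta(\Theta_i)$ of probability measures are then compact and metrizable. For a function $\varphi(\theta,\eta)$ of the types, write $\varphi(p,q)=\int\varphi\,d(p\otimes q)$.

Our only assumption is the following.

**(A)** The functions $b(t,\omega,u,v)\in\mathbb R^d$, $l(t,\omega,u,v,\theta,\eta)\in\mathbb R$ and $g(\omega,\theta,\eta)\in\mathbb R$ are Borel and bounded by $K$. The functions $b,l$ are continuous in $(u,v)$ and depend on $\omega$ only through $\omega|_{[0,t]}$.

Under a reference probability $P$, take independent types $\theta\sim\mu$, $\eta\sim\nu$, two uniform random seeds, and a Brownian motion $B$. For a bounded progressive process $a$, put
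$$\rho^a=\mathcal E\Big(\int_0^\cdot a\cdot dB\Big),\qquad P^a=\rho^a_TP,\qquad W^a=B-\int_0^\cdot a\,dt .$$

Strategies have a delay, as in [12]. A strategy $\alpha$ of Player 1 is a Borel map from his type, his seed, $\omega\in\Omega$ and $v\in L^0([0,T];U_2)$ to $L^0([0,T];U_1)$. For some $\kappa>0$ and all $t$, its restriction to $[0,t+\kappa]$ must depend on $(\omega,v)$ only through their restriction to $[0,t]$. Strategies $\beta$ of Player 2 are defined symmetrically.

A pair $(\alpha,\beta)$ determines controls $(u,v)$ step by step. With $a_t=b(t,B,u_t,v_t)$, define
$$J(\alpha,\beta)=E^a\Big[\int_0^Tl(t,B,u_t,v_t,\theta,\eta)\,dt+g(B,\theta,\eta)\Big],$$
$$V^+=\inf_\alpha\sup_\beta J,\qquad V^-=\sup_\beta\inf_\alpha J.$$
Section 8 shows that this includes the model of [12]. It also includes correlated priors with a bounded density relative to $\mu\otimes\nu$: multiply $l$ and $g$ by the density.

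The Hamiltonians are
$$H^+(t,\omega,z,p,q)=\min_u\max_v\{b(t,\omega,u,v)\cdot z+l(t,\omega,u,v,p,q)\}$$
and $H^-$, defined with $\max_v\min_u$. We often omit $(t,\omega)$.

### The belief game

A *belief system* $S$ consists of a filtered probability space satisfying the usual conditions, a Brownian motion $B$ for that filtration, and càdlàg adapted processes $p_t\in\Delta(\Theta_1)$, $q_t\in\Delta(\Theta_2)$. For every continuous $\varphi$ we require that $M_t=\varphi(p_t,q_t)$ is a martingale with mean $\varphi(\mu,\nu)$, and that $MB$ is a martingale. We set $(p_{0-},q_{0-})=(\mu,\nu)$ and take $\mathcal F_{0-}$ trivial.

On $S$ consider the BSDE
$$Y_t=g(B,p_T,q_T)+\int_t^TH^\pm(s,B,Z_s,p_s,q_s)\,ds-\int_t^TZ_s\cdot dB_s-(N_T-N_t),\tag{2}$$
where $N$ is a martingale with $N_0=0$ and $[N,B]=0$. The driver is $K$-Lipschitz in $z$ and bounded at $z=0$. Hence (2) has a unique square-integrable solution, by Picard iteration and the Kunita–Watanabe decomposition (see [12, Theorem A.1]). Put $\mathcal Y^\pm(S)=E[Y_0]$.

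A *splitting rule* $\pi_1$ of Player 1 consists of finitely many dates in $[0,T]$ and a Borel kernel for each date. At date $t$, the kernel assigns to the past of $(B,p,q)$ on $[0,t)$ a law for $p_t$ with barycentre $p_{t-}$. Between dates, $p$ is constant. Rules $\pi_2$ govern $q$ in the same way.

Two rules generate a belief system, with conditionally independent draws at common dates. Denote its cost by $\mathcal Y^\pm(\pi_1,\pi_2)$.

**Theorem 1.** Under (A), for each choice of sign,
$$V^\pm=\inf_{\pi_1}\sup_{\pi_2}\mathcal Y^\pm(\pi_1,\pi_2)=\sup_{\pi_2}\inf_{\pi_1}\mathcal Y^\pm(\pi_1,\pi_2).$$
In particular, the differential game has a value if $H^+=H^-$.

**Theorem 2.** Assume (A), let $\Theta_2$ be a singleton, and fix a sign.

**(a)** $V^\pm=\min_S\mathcal Y^\pm(S)$, the minimum being over all belief systems. There is a minimizer $S^*$ whose filtration is the usual augmentation of that of $(B,p)$, and in which $p_T$ is a Dirac mass.

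**(b)** There is a single nonanticipative Borel function $\zeta^*$ such that $Z_t=\zeta^*(t,B,p_t)$, $P\otimes dt$-a.e., in every minimizer.

**(c)** Take the sign $+$. In $S^*$, define $\theta$ by $p_T=\delta_\theta$. Then $\theta\sim\mu$, and $B$ is a Brownian motion for $(\mathcal F_t\vee\sigma(\theta))$. There is a nonanticipative feedback $u_t=u^*(t,B,p_t)$ such that for every progressive control $v$, with $a=b(\cdot,B,u,v)$,
$$E^a\Big[\int_0^Tl(t,B,u_t,v_t,\theta)\,dt+g(B,\theta)\Big]\le V^+ .$$

The control in (c) is randomized and nonanticipative, but need not have a delay.

**Corollary 3.** Under Assumption (H) of [12], for every $(t,x,p)$ there is $\mathbb P^*\in\mathcal P(t,p)$ with $Y^{t,x,\mathbb P^*}_{t-}=V(t,x,p)$ a.s.

From now on we fix a sign and write $H,V,\mathcal Y$. We use without comment that a Borel set with nonempty compact sections has a Borel selection [15, Theorem 18.18]. We put $\operatorname{sgn}z=z/|z|$ and $\operatorname{sgn}0=0$.

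## 3. Reduction to elementary data

All drifts $a$ below satisfy $|a|\le K+1$. Thus each positive or negative moment of $\rho_T^a$ is bounded uniformly in $a$. Constants $C_0$ depend only on $K,T,d$.

**Lemma 4.** In every belief system the following hold.

**(a)** Each $M=\varphi(p,q)$, with $\varphi$ continuous, is a $P^a$-martingale. If $s<t$ and $\chi$ is bounded and measurable with respect to $\mathcal F_s\vee\sigma(W^a_r-W^a_s:s\le r\le t)$, then
$$E^a[\chi M_t|\mathcal F_s]=E^a[\chi M_{t-}|\mathcal F_s]=E^a[\chi|\mathcal F_s]\,M_s .$$

**(b)** $E\varphi(B,p_t,q_t)=E\varphi(B,\mu,\nu)$ for every bounded Borel $\varphi(\omega,\theta,\eta)$.

**(c)** $E^a\int_0^T|Z|^2dt\le C_0$, and
$$\mathcal Y(S)=E^a\Big[g(B,p_T,q_T)+\int_0^T\big(H(Z,p,q)-a\cdot Z\big)dt\Big].$$

*Proof.* (a) Since $[M,B]=0$, Girsanov's theorem shows that $M$ is a $P^a$-martingale orthogonal to $W^a$. The variable $\chi-E^a[\chi|\mathcal F_s]$ is a stochastic integral against $W^a$ over $[s,t]$. This gives the formula for $M_t$. The formula for $M_{t-}$ follows because $\chi$ is $\mathcal F_{t-}$-measurable.

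(b) For $\varphi=\chi(\omega)\psi(\theta,\eta)$ with $\psi$ continuous, apply (a) with $a=0$ and $s=0$ to $E[\chi(B)|\mathcal F_t]$. Conclude by a monotone class argument.

(c) Under $P^a$, the processes $N$ and $\int Z\cdot dW^a$ are local martingales. They are true martingales by the Cauchy–Schwarz and Burkholder–Davis–Gundy inequalities. Hence
$$Y_t=E^a\Big[g(B,p_T,q_T)+\int_t^T\big(H(Z,p,q)-a\cdot Z\big)ds\,\Big|\,\mathcal F_t\Big].$$
This gives the identity, since $P^a=P$ on $\mathcal F_0$. The choices $a=\pm K\operatorname{sgn}Z$ give $|Y|\le K(1+T)$. Itô's formula for $Y^2$ then gives, along localizing times $\tau$,
$$E^a\int_0^\tau|Z|^2dt\le C_0+C_0E^a\int_0^\tau|Z|\,dt.$$
The bound on $Z$ follows. ∎

Call data $(b',l',g')$ satisfying (A) *elementary* if they have the following form. There are finite clopen partitions of $\Theta_1,\Theta_2$, dyadic times $s_m=mT/m_0$, and a dyadic multiple $\delta\in(0,T/m_0)$ of $T$, such that:

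- $l'$ and $g'$ depend on the types only through their cells;
- $g'$ depends on $\omega$ only through $\omega_{s_1},\dots,\omega_{s_{m_0}}$;
- on $[s_{m-1},s_m-\delta)$, $b'$ and $l'$ do not depend on $t$, and depend on $\omega$ only through $\omega_{s_1},\dots,\omega_{s_{m-1}}$;
- on the *idle* intervals $[s_m-\delta,s_m)$, $b'$ and $l'$ vanish.

With $\|\cdot\|_U$ the supremum over actions, put
$$\mathfrak d=m_0\delta+E\Big[\int_0^T\big(\|b-b'\|_U+\|l-l'\|_U\big)dt+|g-g'|\Big],$$
where the data are evaluated at $(B,\theta,\eta)$ under $P$.

We can make $\mathfrak d$ arbitrarily small. Indeed, $b$ and $l$ take values in separable Banach spaces of continuous functions of $(u,v)$. They are measurable for the product of the predictable σ-field and the Borel σ-field of the types. Up to null sets, this σ-field is generated by the sets $(s,t]\times A\times A_1\times A_2$, where $s,t$ are dyadic, $A$ depends on finitely many dyadic times up to $s$, and $A_1,A_2$ are clopen. Simple functions built on such sets are dense in $L^1$, and the analogous statement holds for $g$. Truncate the approximations at $K$ and insert short idle intervals.

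We assume $\mathfrak d\le1$, and use primes for objects defined from the elementary data.

**Lemma 5.** We have $|V-V'|\le C_0\mathfrak d^{1/4}$. Moreover, for every belief system and every $a$,
$$\Big|\mathcal Y(S)-E^a\Big[g'(B,p_T,q_T)+\int_0^T\big(H'(Z,p,q)-a\cdot Z\big)dt\Big]\Big|\le C_0\mathfrak d^{1/4}.\tag{3}$$
Here $Z$ is the solution for the original data.

*Proof.* If $0\le R\le C_0$, Cauchy–Schwarz gives $E^aR\le C_0(ER)^{1/2}$. Thus $E^a\int\|b-b'\|_U^2dt\le C_0\mathfrak d^{1/2}$. The $P^a$-expectations of $\int\|l-l'\|_Udt$ and $|g-g'|$ obey the same bound. By Lemma 4(b), this remains true when the types are integrated against the beliefs.

A pair of strategies determines the same controls for both sets of data. The relative entropy between the two induced measures is at most $\frac12E^a\int\|b-b'\|_U^2dt$. Pinsker's inequality therefore gives $|J-J'|\le C_0\mathfrak d^{1/4}$, uniformly in the strategies.

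Finally,
$$|H-H'|(Z,p,q)\le|Z|\,\|b-b'\|_U+\|l-l'\|_U(p,q).$$
So (3) follows from Lemma 4(c) and Cauchy–Schwarz. ∎

## 4. A scheme and a one-step inequality

Fix elementary data. Constants $C$ may depend on these data, but not on the time step $h$. When a belief is an argument of the elementary data or of the scheme, we identify it with its vector of cell masses. These vectors lie in finite-dimensional simplices $\Delta_1,\Delta_2$. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $\ell^1$ norm.

Let $h=T/n\le\min(\delta,1/3)$ divide both $\delta$ and $T/m_0$. Put
$$t_k=kh,\qquad\Lambda=\log(1/h),\qquad\varepsilon=h^{1/4}.$$
The state of the scheme is
$$X_k=(B_{t_k\wedge s_m}-B_{t_k\wedge s_{m-1}})_{m\le m_0}\in(\mathbb R^d)^{m_0}.$$

Suppose $t_k\in[s_{m-1},s_m)$. At step $k$, the notation $x+\xi$ means that $\xi\in\mathbb R^d$ is added to the $m$-th coordinate of $x$. The gradient $D$ and the heat semigroup $P_s$ act on that coordinate. Let $H_k(x,z,p,q)$ be the Hamiltonian $H'$ on step $k$. It does not depend on the $m$-th coordinate. It is $K$-Lipschitz in $z$, and $K$-Lipschitz in each of $p,q$ for $|\cdot|_1$. A step is *idle* if it lies in an idle interval, and *active* otherwise.

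Let $\operatorname{Vex}$ denote the convex envelope in $p$, and $\operatorname{Cav}$ the concave envelope in $q$. Define $w_n(x,p,q)=g'(x,p,q)$ and
$$F_k=P_hw_{k+1},\qquad f_k=F_k+hH_k(x,DF_k,p,q),\qquad w_k=\operatorname{Vex}\operatorname{Cav}f_k .$$
Put $w_*=w_0(0,\mu,\nu)$. Let $z_k=DF_k$ on active steps and $z_k=0$ on idle steps. Call $e\in\mathbb R^d$ *admissible* at step $k$ if $|e|\le(K+1)h$, with $e=0$ when the step is idle.

**Lemma 6.**

**(a)** The functions $f_k,w_k$ are Borel, bounded by $C$, and $C$-Lipschitz in $(p,q)$. Each $w_k$ is convex in $p$ and concave in $q$, and
$$\operatorname{Vex}f_k\le w_k\le\operatorname{Cav}f_k.$$

**(b)** $|z_k|\le C$, and
$$|z_k(x,p,q)-z_k(x,p',q')|^2\le C\Lambda(|p-p'|+|q-q'|).$$

**(c)** For all $\xi\in\mathbb R^d$ and all admissible $e$,
$$|w_{k+1}(x+\xi+e,p,q)-w_{k+1}(x+\xi,p,q)-e\cdot z_k(x,p,q)|\le C\Lambda h(\sqrt h+|\xi|).$$

*Proof.* (a) For continuous $f$, the envelope $\operatorname{Vex}f(p,q)$ is the minimum of $\sum_\iota\lambda_\iota f(p^\iota,q)$ over splittings $p=\sum_\iota\lambda_\iota p^\iota$ with a fixed, sufficiently large number of atoms. Hence $\operatorname{Vex}$ preserves measurability in $x$, concavity in $q$, and Lipschitz constants in $q$.

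It also preserves $\ell^1$-Lipschitz constants in $p$, a fact due to Laraki [16, 17]. We recall the argument. Write $p'-p=\varsigma^+-\varsigma^-$ with positive and negative parts. Given a splitting of $p$, set, with $0/0=0$,
$$m_\iota=\sum_i\frac{p_i^\iota \varsigma_i^-}{p_i},\qquad p_i'^{\,\iota}=p_i^\iota\Big(1-\frac{\varsigma_i^-}{p_i}\Big)+m_\iota\frac{\varsigma_i^+}{|\varsigma^+|_1}.$$
This is a splitting of $p'$, and $\sum\lambda_\iota|p'^{\,\iota}-p^\iota|_1\le2\sum\lambda_\iota m_\iota=|p'-p|_1$. The symmetric facts hold for $\operatorname{Cav}$.

For bounded $\phi$, $|a|\le K$ and $\xi\sim N(0,hI)$,
$$|P_h\phi(x)+ha\cdot DP_h\phi(x)|=|E[\phi(x+\xi)(1+a\cdot\xi)]|\le(1+K^2h)^{1/2}\|\phi\|_\infty .$$
Linearize $H_k$ in $z$, and apply this bound to $w_{k+1}$ and to its differences in $(p,q)$. The supremum norms and the $\ell^1$-Lipschitz constants then satisfy $L_k\le(1+K^2h)L_{k+1}+Kh$, so they are bounded. The remaining assertions follow from the properties of the envelopes and from $f_k\le\operatorname{Cav}f_k$.

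(b) Write $w_k=F_k+hr_k$. Since $F_k$ is convex–concave, monotonicity of the envelopes gives
$$\|r_k\|_\infty\le K(1+\|DF_k\|_\infty),$$
and $r_k=0$ on idle steps. For $t_k\in[s_{m-1},s_m-\delta]$, iteration gives
$$F_k=P_{s_m-t_k}w_{s_m/h}+h\sum_{t_k<t_j<s_m-\delta}P_{t_j-t_k}r_j.\tag{4}$$
Using $\|D^iP_s\phi\|_\infty\le Cs^{-i/2}\|\phi\|_\infty$ for $i=1,2$, we obtain
$$\|DF_k\|_\infty\le C+C\sum_{t_k<t_j<s_m-\delta}\frac{h\,\|DF_j\|_\infty}{\sqrt{t_j-t_k}}.$$
Multiply by $\exp(-\lambda(s_m-t_k))$ and take the maximum over $k$. Since $\sum_{i\ge1}h\exp(-\lambda ih)(ih)^{-1/2}\le\sqrt{\pi/\lambda}$, the sum is absorbed for a large fixed $\lambda$. Differentiating (4) twice now gives, for these $k$,
$$\|DF_k\|_\infty+\|r_k\|_\infty\le C,\qquad\|D^2F_k\|_\infty\le C+C\sum_{i\le n}\frac1i\le C\Lambda.\tag{5}$$
To finish, apply the interpolation inequality $\|DG\|_\infty^2\le4\|G\|_\infty\|D^2G\|_\infty$ to $G=F_k(\cdot,p,q)-F_k(\cdot,p',q')$.

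(c) We first show that
$$|r_k(x+e,p,q)-r_k(x,p,q)|\le C\Lambda\sqrt h\qquad\text{for }|e|\le(K+1)h.\tag{6}$$
Only active steps need proof. Put $F=F_k$. Suppose a function $\phi(x,p,q)$ is bounded by $C$ and satisfies the estimate in (6). We claim that the same holds, with a larger constant, for
$$\tilde\phi=h^{-1}\big(\operatorname{Vex}(F+h\phi)-F\big).$$
Boundedness follows from the convexity of $F$ in $p$. Let $\lambda=\sqrt h$ and $x'=x+e/\lambda$. By (5),
$$F(x+e)=(1-\lambda)F(x)+\lambda F(x')+O(\Lambda h^{3/2}),\tag{7}$$
uniformly in $(p,q)$. Since $\phi\ge\tilde\phi$, it follows that
$$(F+h\phi)(x+e)\ge(1-\lambda)(F+h\tilde\phi)(x)+\lambda F(x')-C\Lambda h^{3/2}.$$
The right side is convex in $p$. It is therefore also a lower bound for $(F+h\tilde\phi)(x+e)$. Using (7) again gives $\tilde\phi(x+e)\ge\tilde\phi(x)-C\Lambda\sqrt h$. Exchanging the two points proves the claim.

The same argument works for $\operatorname{Cav}$. By (5), the function $\phi=H_k(x,DF_k,p,q)$ satisfies the hypothesis. Applying the claim first for $\operatorname{Cav}$ and then for $\operatorname{Vex}$ gives (6).

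Assertion (c) is trivial on idle steps. If $k$ is active, then $t_{k+1}\le s_m-\delta$, so (5) and (6) apply to $k+1$. They give
$$w_{k+1}(x+\xi+e)-w_{k+1}(x+\xi)=e\cdot DF_{k+1}(x+\xi)+O(\Lambda h^{3/2}).$$
Also $DF_k=P_hDF_{k+1}+hDP_hr_{k+1}$, so
$$|DF_k(x)-DF_{k+1}(x+\xi)|\le C\Lambda(\sqrt h+|\xi|).$$
These two estimates prove (c). ∎

The properties in Lemma 6 are invariant under exchanging the players and changing the sign of the costs. We make no further use of the order of the two envelopes. Each argument below therefore has a *mirror image* for the other player.

Put $\bar w_k=w_k-\varepsilon|q|^2$. For $q^0\in\Delta_2$, the function $q\mapsto\bar w_k+\varepsilon|q-q^0|^2$ is concave and $C$-Lipschitz. Affine functions on a simplex are restrictions of linear ones. Hence there is a Borel vector $\gamma_k(x,p,q^0)$, bounded by $C$, with
$$\bar w_k(x,p,q)+\varepsilon|q-q^0|^2\le\gamma_k(x,p,q^0)\cdot q\quad\text{for all }q\in\Delta_2,\tag{8}$$
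and with equality at $q=q^0$.

**Lemma 7.** Let $c(\xi)=C\Lambda h(h^{1/4}+|\xi|)$, with $C$ large enough. For all $x,\xi,p,q^0,q$ and all admissible $e$,
$$\bar w_{k+1}(x+\xi+e,p,q)-e\cdot z_k(x,p,q^0)+Kh|q-q^0|_1\le\gamma_{k+1}(x+\xi,p,q^0)\cdot q+c(\xi).$$

*Proof.* By Lemma 6(b,c), the left side is at most
$$\bar w_{k+1}(x+\xi,p,q)+C\Lambda h(\sqrt h+|\xi|)+Ch\sqrt{\Lambda|q-q^0|}.$$
By Young's inequality, the last term is at most $\varepsilon|q-q^0|^2+C\Lambda^{2/3}h^{4/3}\varepsilon^{-1/3}$. Now use (8) and $h^{4/3}\varepsilon^{-1/3}=h^{5/4}$. ∎

Because the inequality is pointwise, $e$ and $q$ may depend arbitrarily on $\xi$.

For $\xi\sim N(0,hI)$, put $\bar c=Ec(\xi)$. Then $n\bar c+\varepsilon\le C\Lambda h^{1/4}$. With $\mathbf 1=(1,\dots,1)$, define the bounded Borel vector
$$\Gamma_k(x,p,q^0)=E\gamma_{k+1}(x+\xi,p,q^0)+\big(hH_k(x,z_k(x,p,q^0),p,q^0)+\bar c\big)\mathbf 1.$$
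The equality case in (8) gives
$$\Gamma_k(x,p,q^0)\cdot q^0=f_k(x,p,q^0)-\varepsilon|q^0|^2+\bar c.\tag{9}$$

## 5. The scheme approximates the differential game

**Proposition 8.** $|V'-w_*|\le C\Lambda h^{1/4}$.

*Proof.* We treat the sign $+$. The sign $-$ is its mirror image.

**Step 1: plans.** A *plan at $p$* is a finite list $(\lambda_\iota,p^\iota,q^\iota)$, where $(\lambda_\iota,p^\iota)$ is a splitting of $p$ and $q^\iota\in\Delta_2$.

For each $p$, fix a countable family of plans as follows. Take a countable dense set of the splittings used to compute $\operatorname{Vex}$. Combine each with a common value $q^\iota=q$ from a countable dense subset of $\Delta_2$. Then take all finite mixtures of these plans with rational weights.

Suppose a vector $y$ satisfies
$$y\cdot q\ge\bar w_k(x,p,q)\quad\text{for all }q\in\Delta_2.\tag{10}$$
We claim that some plan in the family satisfies, coordinatewise,
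$$\sum_\iota\lambda_\iota\Gamma_k(x,p^\iota,q^\iota)<y+2\bar c\,\mathbf 1.\tag{11}$$
The closure $\mathcal C$ of the set of left sides is compact and convex. By (9), continuity, and $\operatorname{Vex}f_k\le w_k$,
$$\min_{y'\in\mathcal C}y'\cdot q\le\operatorname{Vex}f_k(x,p,q)-\varepsilon|q|^2+\bar c\le y\cdot q+\bar c\quad\text{for all }q\in\Delta_2.$$
If $\mathcal C$ missed the open orthant $\{y'<y+2\bar c\mathbf 1\}$, separation would give $q\in\Delta_2$ with $\min_{\mathcal C}y'\cdot q\ge y\cdot q+2\bar c$. This contradiction proves the claim.

We always choose the first plan satisfying (11). For fixed $p$, this choice is Borel in $(x,y)$. Only countably many values of $p$ will occur.

**Step 2: a procedure for Player 1.** He maintains a pair $(p_k,y_k)$ satisfying (10) at $x=X_k$. He starts from $p_0=\mu$ and $y_0=\gamma_0(0,\mu,\nu)$.

At time $t_k$ he takes the plan from Step 1. If his type lies in cell $i$, he draws $\iota_k=\iota$ with probability $\lambda_\iota p_i^\iota/p_{k,i}$, using a fresh uniform variable from his seed. On the null event $p_{k,i}=0$ he takes the first index. He sets
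$$p_{k+1}=p^{\iota_k},\qquad q^0=q^{\iota_k},\qquad z=z_k(X_k,p_{k+1},q^0),\qquad \hat H=H_k(X_k,z,p_{k+1},q^0).$$
His actions during the step are specified in Step 3. They depend on his type and seed only through the indices drawn.

At time $t_{k+1}$ he computes from his observations
$$e=\int_{t_k}^{t_{k+1}}b'(u_t,v_t)\,dt,\qquad\xi=B_{t_{k+1}}-B_{t_k}-e,$$
$$L_j=\int_{t_k}^{t_{k+1}}l'(u_t,v_t,p_{k+1},j)\,dt,\qquad R_k=(e\cdot z+L\cdot q^0-h\hat H)^+,$$
where $j$ ranges over the cells of $\Theta_2$. He updates
$$y_{k+1}=\gamma_{k+1}(X_k+\xi,p_{k+1},q^0)-L+(h\hat H+c(\xi)+R_k)\mathbf 1 .$$
Since $|L\cdot(q-q^0)|\le Kh|q-q^0|_1$, Lemma 7 shows that (10) holds at step $k+1$, along every history.

Fix any strategy of Player 2, and let $a=b'(u,v)$. Let $\mathcal G_k$ be generated by Player 2's type and seed, $B|_{[0,t_k]}$, and $\iota_0,\dots,\iota_{k-1}$. Under $P$, Bayes' formula and induction show that, given $\mathcal G_k$, the cell of $\theta$ has law $p_k$ and $\iota_k$ has law $(\lambda_\iota)$. Both controls up to $t_k$ are $\mathcal G_k$-measurable, and hence so is $\rho^a_{t_k}$. These conditional laws are therefore the same under $P^a$.

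Let $j$ now be the cell of $\eta$. Conditioning on $\mathcal G_{k+1}$ shows that the expected running cost of step $k$ is $E^aL_j$.

Under $P^a$, the variable $\xi$ is an increment of $W^a$. It is independent of both types, both seeds and $B|_{[0,t_k]}$. Thus, by (11),
$$E^a[(y_{k+1}+L)_j]=E^a[\Gamma_k(X_k,p_{k+1},q^0)_j+R_k]\le E^a[(y_k)_j+R_k]+2\bar c .$$
By (10), the expected terminal cost is at most $E^a[(y_n)_j]+\varepsilon$. Also $E^a[(y_0)_j]=y_0\cdot\nu\le w_*$. Summing over $k$ gives
$$J'\le w_*+C\Lambda h^{1/4}+E^a\sum_kR_k.\tag{12}$$

**Step 3: upper bound.** Player 1 plays a fixed action on $[t_k,t_k+h^2)$. For the rest of the step he plays a minimizer of
$$u\mapsto\max_v\{b'(u,v)\cdot z+l'(u,v,p_{k+1},q^0)\}.$$
This is a strategy with delay $h^2$, and $R_k\le Ch^2$. By (12), $V'\le w_*+C\Lambda h^{1/4}$.

**Step 4: lower bound.** Fix a strategy $\alpha$ with delay $\kappa_\alpha$. Let Player 2 use the mirror image of Step 2. On step $k$ it provides a vector $z$ and beliefs $p^0,q_{k+1}$. Put
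$$G(u,v)=b'(u,v)\cdot z+l'(u,v,p^0,q_{k+1}),\qquad\hat H=\min_u\max_vG(u,v).$$
The mirror image of (12) gives
$$J'\ge w_*-C\Lambda h^{1/4}-E^a\sum_k\int_{t_k}^{t_{k+1}}(\hat H-G(u_t,v_t))^+dt.\tag{13}$$

Cut each step into finitely many intervals $[s,s')$ of length at most $\kappa_\alpha$. On such an interval, Player 2 plays a fixed action until $s+\kappa$. Afterwards he plays a maximizer of $G(u_{t-\kappa},\cdot)$, so that $G(u_{t-\kappa},v_t)\ge\hat H$.

By the delay of $\alpha$, the path of $u$ on $[s,s')$ does not depend on this choice of $\kappa$. Translations are continuous in measure, and $G$ is bounded and uniformly continuous in the actions. Therefore
$$\int_s^{s'}(\hat H-G(u_t,v_t))^+dt\to0\quad\text{in }L^2(P)\text{ as }\kappa\downarrow0.$$
Choose $\kappa$ successively on the finitely many intervals, so that these $L^2(P)$ norms sum to at most $h$. The result is a strategy with delay. By Cauchy–Schwarz, the last term of (13) is at most $C_0h$. Since $\alpha$ was arbitrary, $V'\ge w_*-C\Lambda h^{1/4}$. ∎

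## 6. Proof of Theorem 1

Define a rule $\pi_1^h$ as follows. At each $t_k<T$, split the vector of cell masses of $p_{t_k-}$ so as to attain $\operatorname{Vex}f_k(X_k,p_{t_k-},q_{t_k-})$. Keep the conditional law within each cell unchanged. At $T$, split $p_{T-}$ into Dirac masses. Let $\pi_2^h$ be the mirror rule.

For a belief system and bounded progressive processes $\zeta,a$, put
$$\mathcal K(\zeta,a)=E^a\Big[g'(B,p_T,q_T)+\int_0^T\big(H'(\zeta,p,q)-a\cdot\zeta\big)dt\Big].$$

**Proposition 9.** Let $|a|\le K+1$, with $a=0$ on idle steps.

**(a)** Let $S$ be generated by $\pi_1^h$ and any $\pi_2$. Put $\zeta_t=z_k(X_k,p_{t_k},q_{t_k-})$ on step $k$. Then
$$\mathcal K(\zeta,a)\le w_*+C\Lambda h^{1/4}.$$

**(b)** Let $S$ be generated by any $\pi_1$ and $\pi_2^h$. Alternatively, let $\Theta_2$ be a singleton and $S$ any belief system. Put $\zeta_t=z_k(X_k,p_{t_k-},q_{t_k})$ on step $k$. Then
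$$\mathcal K(\zeta,a)\ge w_*-C\Lambda h^{1/4}.$$

*Proof.* (a) Apply Lemma 7 with
$$x=X_k,\quad p=p_{t_k}=p_{t_{k+1}-},\quad q^0=q_{t_k-},\quad q=q_{t_{k+1}-},$$
$$e=\int_{t_k}^{t_{k+1}}a\,dt,\qquad\xi=W^a_{t_{k+1}}-W^a_{t_k}.$$
The process $|q_t-q^0|_1$ is a $P^a$-submartingale on the step. Hence
$$E^a\int_{t_k}^{t_{k+1}}H'(\zeta_t,p_t,q_t)\,dt\le E^a\big[hH_k(X_k,\zeta_{t_k},p,q^0)+Kh|q-q^0|_1\big].$$

Write $\gamma=\gamma_{k+1}(X_k+\xi,p,q^0)$ and $\bar\gamma=E^a[\gamma|\mathcal F_{t_k}]$. Then
$$E^a[\gamma\cdot q]=E^a[\bar\gamma\cdot q_{t_k}]=E^a[\bar\gamma\cdot q^0].$$
The first equality is Lemma 4(a). For the second, $\bar\gamma$ is a function of $(X_k,p_{t_k},q^0)$ and $\rho^a_{t_k}$ is $\mathcal F_{t_k-}$-measurable. Given $\mathcal F_{t_k-}$, the variable $q_{t_k}$ has mean $q^0$ and is independent of $p_{t_k}$.

Put $\omega_k=E^a\bar w_k(X_k,p_{t_k-},q_{t_k-})$. Taking expectations in Lemma 7 gives
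$$\omega_{k+1}+E^a\int_{t_k}^{t_{k+1}}\big(H'(\zeta_t,p_t,q_t)-a_t\cdot\zeta_t\big)dt\le E^a[\Gamma_k(X_k,p_{t_k},q^0)\cdot q^0]\le \omega_k+\bar c.$$
The last inequality uses (9), the definition of $\pi_1^h$, and $\operatorname{Vex}f_k\le w_k$.

By the martingale property at $T$, $E^ag'(B,p_T,q_T)\le \omega_n+\varepsilon$. Also $\omega_0\le w_*$. Summing over $k$ proves (a).

(b) This is the mirror image. Apart from the belief-system axioms, the only property of the opponent's belief used above was conditional independence of the two draws at $t_k$. That property is automatic when $\Theta_2$ is a singleton. ∎

Put
$$\mathfrak e=C_0\mathfrak d^{1/4}+C\Lambda h^{1/4},$$
with constants large enough for all the preceding estimates. It can be made arbitrarily small by choosing first the elementary data and then $h$. Lemma 5 and Proposition 8 give $|V-w_*|\le\mathfrak e$.

In Proposition 9(a), take $a=K\operatorname{sgn}(Z-\zeta)$ on active steps. Then
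$$H'(Z,p,q)-a\cdot Z\le H'(\zeta,p,q)-a\cdot\zeta$$
on active steps, and both sides vanish on idle steps. By (3), $\mathcal Y(\pi_1^h,\pi_2)\le w_*+\mathfrak e$ for every $\pi_2$. Symmetrically, $\mathcal Y(\pi_1,\pi_2^h)\ge w_*-\mathfrak e$ for every $\pi_1$. Therefore
$$V-2\mathfrak e\le\sup_{\pi_2}\inf_{\pi_1}\mathcal Y\le\inf_{\pi_1}\sup_{\pi_2}\mathcal Y\le V+2\mathfrak e.$$
Letting $\mathfrak e\to0$ proves Theorem 1. ∎

## 7. Proof of Theorem 2

Now $\Theta_2$ is a singleton, and we drop $q$. Since $H$ need not be convex in $z$, weak convergence of $Z$ is not enough to pass to the limit in (2). The next lemma provides the stronger control that is needed. Write $\|\cdot\|$ for the norm of $L^{3/2}(P\otimes dt)$.

**Lemma 10.** Every belief system satisfies $\mathcal Y(S)\ge V$. For every $m\ge1$ there are $\kappa_m>0$ and a bounded nonanticipative Borel function $\zeta^m(t,\omega,p)$, continuous in $p$, such that
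$$\mathcal Y(S)\le V+\kappa_m\quad\Longrightarrow\quad\|Z-\zeta^m(\cdot,B,p)\|\le2^{-m}.\tag{14}$$

*Proof.* Take $\zeta$ from Proposition 9(b). Let $a=-(K+1)\operatorname{sgn}(Z-\zeta)$ on active steps and $a=0$ on idle steps. On active steps,
$$H'(Z,p)-a\cdot Z\ge H'(\zeta,p)-a\cdot\zeta+|Z-\zeta|.$$
Let $A$ be the integral of $|Z-\zeta|$ over the active steps. By (3) and Proposition 9(b),
$$0\le E^aA\le\mathcal Y(S)-V+2\mathfrak e.\tag{15}$$
Letting $\mathfrak e\to0$ gives $\mathcal Y(S)\ge V$.

By Cauchy–Schwarz, $E\sqrt A\le C_0(E^aA)^{1/2}$. The idle steps have total length at most $\mathfrak d$. Define $\tilde\zeta(t,\omega,p)=z_k(X_k(\omega),p)$ on step $k$. It is continuous in $p$ because the cells are clopen. Lemma 6(b) and orthogonality of martingale increments give
$$E\int_0^T|\zeta_t-\tilde\zeta(t,B,p_t)|^4dt\le C\Lambda^2h\sum_kE|p_{t_{k+1}-}-p_{t_k-}|^2\le C\Lambda^2h.$$
Combining these facts with (15),
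$$E\int_0^T1\wedge|Z_t-\tilde\zeta(t,B,p_t)|\,dt\le\mathfrak d+C_0(\mathcal Y(S)-V+2\mathfrak e)^{1/2}+C\Lambda^{1/2}h^{1/4}.\tag{16}$$

Let $\tau_R$ be the projection onto the ball of radius $R$. By Lemma 4(c),
$$\|Z-\tau_R\tilde\zeta\|\le C_0R^{-1/3}+\big\|\,|Z-\tilde\zeta|\wedge2R\,\big\|.$$
Choose first $R$ large, then $\mathfrak d$ small, and then $h$ and $\kappa_m$ small. By (16), $\zeta^m=\tau_R\tilde\zeta$ satisfies (14). ∎

### Proof of (a)

By Section 6 there are systems $S^n$ with $\mathcal Y(S^n)\to V$ and with $p_T^n$ a Dirac mass.

**Step 1: a limit system.** This step and the next are a direct version of the compactness argument of Meyer and Zheng [19].

Let $\mathbb D$ be the set of dyadic multiples of $T$ in $[0,T]$. The space $\Delta(\Theta_1)^{\mathbb D}$ is compact and metrizable. Along a subsequence, $(B,(p_r^n)_{r\in\mathbb D})$ therefore converges in law to some $(B,(\hat p_r)_{r\in\mathbb D})$.

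Consider the filtration of the limit, indexed by $\mathbb D$. Testing against bounded continuous functions of the past shows that the increments of $B$ are independent of the past. It also shows that $\varphi(\hat p_r)$ and $\varphi(\hat p_r)B_r$ are martingales for every continuous $\varphi$, with $E\varphi(\hat p_r)=\varphi(\mu)$.

Put $p_t=\lim_{r\downarrow t,\,r>t}\hat p_r$ for $t<T$, and $p_T=\hat p_T$. By martingale regularization, $p$ is càdlàg and these properties hold in the right-continuous filtration. They persist in the smaller, usual augmentation of the filtration of $(B,p)$. This defines a belief system $S^*$. The Dirac masses form a closed set, so $p_T$ is a Dirac mass.

**Step 2: convergence of functionals.** Let $\psi(t,\omega,p)$ be bounded, Borel, vector-valued and continuous in $p$. Let $\Psi(\omega,p,y)$ be bounded, Borel and continuous in $(p,y)$. We claim that
$$E\Psi\Big(B,p_T^n,\int_0^T\psi(t,B,p_t^n)dt\Big)\longrightarrow E\Psi\Big(B,p_T,\int_0^T\psi(t,B,p_t)dt\Big).\tag{17}$$

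Take a dyadic grid of mesh $h$, and let $t^+$ be the first grid point after $t$. Orthogonality of increments gives, for continuous $\varphi$ on $\Theta_1$,
$$E\int_0^T|\varphi(p_t^n)-\varphi(p^n_{t^+})|^2dt\le h\|\varphi\|_\infty^2.$$
The same bound holds for $p_t$ and $\hat p_{t^+}$. The law of $B$ is fixed, and $\psi(t,\omega,\cdot)$ is uniformly continuous. Hence we may replace the beliefs in the integrals of (17) by $p^n_{t^+}$ and $\hat p_{t^+}$. The error tends to zero with $h$, uniformly in $n$.

The resulting functional is a bounded measurable function of $\omega$ with values in the separable space $C(\Delta(\Theta_1)^{\mathbb D})$. It can be approximated, in $L^1$ of Wiener measure, by bounded continuous functions of $\omega$ with values in that space. For these, weak convergence applies. This proves (17). By uniform integrability, (17) also holds with an additional factor $B_t-B_s$.

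**Step 3: the limit of $Z^n$.** By (14) and (17), in $S^*$ we have
$$\|\zeta^m(\cdot,B,p)-\zeta^{m'}(\cdot,B,p)\|\le2^{-m}+2^{-m'}.$$
So $\zeta^m(t,B,p_{t-})$ converges to a predictable process $Z$, with $\|Z-\zeta^m(\cdot,B,p)\|\le2^{-m}$.

The function $(|z|\wedge R)^2$ is bounded and Lipschitz. Hence (14), (17) and Lemma 4(c) give
$$E\int_0^T(|Z|\wedge R)^2dt=\lim_nE\int_0^T(|Z^n|\wedge R)^2dt\le C_0.$$
Thus $Z$ is square integrable.

**Step 4: $Z$ solves the BSDE.** Put
$$\Phi=g(B,p_T)+\int_0^TH(Z_t,p_t)\,dt,$$
and define $\Phi^n$ likewise in $S^n$. Fix $s<t$. Let $\chi$ be a bounded continuous function of finitely many variables $B_r$ and $\int_0^r\varphi(p_{r'})dr'$, with $r\le s$ and $\varphi$ continuous. Let $\chi^n$ be the same functional in $S^n$. Since $\Phi^n=Y_0^n+\int_0^TZ^n\cdot dB+N_T^n$,
$$E\Phi^n=\mathcal Y(S^n),\qquad E[\Phi^n\chi^n(B_t-B_s)]=E\Big[\chi^n\int_s^tZ_r^n\,dr\Big].\tag{18}$$

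In $\Phi^n$ and $\Phi$, replace $Z^n$ and $Z$ by the feedback $\zeta^m$. Then replace $(g,H)$ by elementary $(g',H')$, which are continuous in $p$. By (14) and Lemma 4(b), the error in $L^{3/2}(P)$ is at most $C_02^{-m}+C_m\mathfrak d^{2/3}$, in $S^*$ and in $S^n$ for large $n$. Here $C_m$ depends only on $K,T,d$ and $\sup|\zeta^m|$.

After these replacements (17) applies. Since $B_t-B_s\in L^3$, we may let $n\to\infty$, then $\mathfrak d\to0$, then $m\to\infty$ in (18). This yields
$$E\Phi=V,\qquad E[\Phi\chi(B_t-B_s)]=E\Big[\chi\int_s^tZ_r\,dr\Big].\tag{19}$$

Write the Kunita–Watanabe decomposition in $S^*$ as
$$\Phi=E[\Phi|\mathcal F_0]+\int_0^T\hat Z\cdot dB+N_T.$$
By (19), $E[\chi\int_s^t(\hat Z-Z)dr]=0$. Up to null sets, the variables $\chi$ generate a σ-field containing $\mathcal F_{s'}$ for every $s'<s$. Letting $s\downarrow s'$ shows that $\hat Z-Z$ is orthogonal to all simple predictable processes. Hence $\hat Z=Z$.

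It follows that
$$Y_t=E[\Phi|\mathcal F_t]-\int_0^tH(Z_r,p_r)\,dr,$$
together with $Z$ and $N$, solves (2). Therefore $\mathcal Y(S^*)=E\Phi=V$. With Lemma 10, this proves (a).

### Proof of (b)

Let $\zeta^*=\lim_m\zeta^m$ where the limit exists, and $\zeta^*=0$ elsewhere. In any minimizer, (14) holds for all $m$. The errors are summable, so $\zeta^m(t,B,p_t)\to Z_t$ almost everywhere.

### Proof of (c)

By Lemma 4(a), $p_t$ is the conditional law of $\theta$ given $\mathcal F_t$, under $P$ and under every $P^a$. In particular $\theta\sim\mu$. For bounded $\mathcal F_s$-measurable $\chi$ and bounded Borel $\psi$, the same lemma gives
$$E[\chi\,\psi(B_t-B_s)\varphi(\theta)]=E[\psi(B_t-B_s)]\,E[\chi\varphi(\theta)].$$
So $B$ remains a Brownian motion when $\theta$ is added to the filtration.

Let $u^*(t,\omega,p)$ be a nonanticipative Borel minimizer in the definition of $H^+(t,\omega,\zeta^*(t,\omega,p),p)$. By (b), for any $v$ and $a=b(u,v)$,
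$$l(u_t,v_t,p_t)\le H^+(Z_t,p_t)-a_t\cdot Z_t\quad\text{a.e.}$$
In the expected cost, we may replace $\theta$ by $p_t$ in the running term and by $p_T$ in the terminal term. Lemma 4(c) then bounds the cost by $\mathcal Y^+(S^*)=V^+$. ∎

## 8. Grün's model: proof of Corollary 3

Shift the initial time to $0$. In [12] the state solves
$$dX_s=\tilde b(s,X_s,u_s,v_s)\,ds+\sigma(s,X_s)\,dW_s,\qquad X_0=x.$$
The coefficients $\tilde b,\sigma,\sigma^{-1}$ are bounded and Lipschitz in $(s,x)$. The costs are bounded continuous functions of time, state and actions. The strategies observe $W$ and the opponent's control, and we use uniform seeds as their randomization devices. Call this the *strong* game.

Let $\mathcal X(B)$ be a nonanticipative Borel version of the solution of $dX=\sigma(s,X)dB$, $X_0=x$. Define
$$b(s,\omega,u,v)=(\sigma^{-1}\tilde b)(s,\mathcal X_s(\omega),u,v),$$
and compose the costs with $\mathcal X$. These data satisfy (A). Call the resulting game of Section 2 the *weak* game. Equation (2) is Grün's BSDE, with our $Z$ equal to $\sigma^*$ times hers.

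**The two games have the same upper and lower values.** In a play of the strong game, put
$$B=W+\int_0^\cdot(\sigma^{-1}\tilde b)(s,X_s,u_s,v_s)\,ds.$$
By Girsanov's theorem, there is an equivalent measure $P$ under which $B$ is a Brownian motion independent of the types and seeds, whose law is unchanged. By pathwise uniqueness, $X=\mathcal X(B)$. The original measure is $P^a$ with $a=b(\cdot,B,u,v)$. In particular, $W=B-\int a\,ds$ is a fixed nonanticipative Borel function of $(B,u,v)$.

Conversely, consider the dyadic Euler scheme for $X$, with the drift integrated exactly along the controls. Its mean square error in the supremum norm is $O(2^{-n})$, uniformly in the controls. It therefore converges almost surely in every play. So $B$ is a fixed nonanticipative Borel function of $(W,u,v)$.

A player can recompute his own past controls recursively. Hence each strategy with delay in one game translates into a strategy with delay in the other. By the preceding identities, a translated weak strategy against a strong strategy has the same payoff as the weak strategy against the translated strong one. Applying this to each player in turn gives both inequalities between the upper values, and both between the lower values. The argument applies equally with two informed players.

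**The optimal measure.** Under (H), Isaacs' condition holds, so $V^+=V^-=V(t,x,p)$. As usual for the BSDE, the canonical filtration in [12] is augmented and $B$ is a Brownian motion for it.

Let $\mathbb P\in\mathcal P(t,p)$, and let $A\in\mathcal F_{t-}$ have positive probability. Then $\mathbb P(\cdot|A)$ defines a belief system on $[t,T]$ with prior $p$. By Lemma 10, $E_{\mathbb P}[Y_t|A]\ge V(t,x,p)$. Hence $Y_{t-}=E_{\mathbb P}[Y_t|\mathcal F_{t-}]\ge V(t,x,p)$ a.s.

Now take $S^*$ from Theorem 2 on $[t,T]$. Extend it to $[0,t)$ by an independent Brownian past and the constant belief $p$. Let $\mathbb P^*$ be the resulting law of the belief and the Brownian motion.

The belief is a martingale strongly orthogonal to $B$, and its terminal value is a vertex of the simplex. By Lemma 4(b), the conditional mean of this vertex given $B$ is $p$, so the vertex is independent of $B$. These are the conditions of [12, Definition 3.1], and therefore $\mathbb P^*\in\mathcal P(t,p)$.

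Adding an independent past does not change the solution of the BSDE on $[t,T]$. Thus
$$Y_{t-}^{t,x,\mathbb P^*}=\mathcal Y(S^*)=V(t,x,p)\quad\text{a.s.},$$
and the essential infimum in (1) is attained. ∎
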